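\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cyc}{\sum_{\rm cyc}}
\newcommand{\MK}{M_{\rm KK}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\proc}[1]{\par\vspace{3mm}\noindent\underline{#1}\par\vspace{3mm}}

\title{Three-Body and Many-Body Nuclear Forces\\ at Arbitrary Positions from a Matrix Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete leading three-body force at short distances in the nuclear matrix model of holographic QCD, for any triangle and any spins and isospins. It includes a contribution from the response of the baryon sizes, which earlier calculations left out. We find the following. (a) With spins averaged, this contribution cancels the known three-body repulsion exactly, and the leading $k$-body force cancels in the same way for every $k\geq3$. (b) In the Helium-3 / triton channel the force is repulsive for every triangle. (c) Three nearby neutrons in a Fermi sea repel through their Pauli correlations, unless they lie on a line. The three-body force of Sakai--Sugimoto solitons is the same function, multiplied by $(4/5)^{3/2}$.
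\end{abstract}

\section{Introduction.}

Nuclei and dense matter cannot be described by pair potentials alone. Light nuclei and heavy neutron stars both call for a three-nucleon force with a repulsive part at short range. To use such a force one needs its dependence on the shape of the triangle and on the spins and isospins. This is hard to extract from QCD. The lattice study \cite{Doi}, for example, indicates a repulsion in the triton channel for equally spaced nucleons on a line.

Holographic QCD makes the question analytic. Hashimoto, Iizuka and Yi \cite{HIY} described $k$ baryons in the D4-D8 model \cite{SS} by a $U(k)$ matrix quantum mechanics. Hashimoto and Iizuka \cite{HI} computed its three-body force for equally spaced collinear nucleons of fixed size. They found a repulsion of order $N_c/\lambda^2r^4$, both for three neutrons with spins averaged and for proton-proton-neutron. Li and Jia \cite{LJ} extended that calculation to a D0-D4 background, again on a line. In the soliton approach, the two-body force was found in \cite{HSS}, and the leading many-body forces were shown to vanish for baryons with a common classical orientation \cite{HIN}. Kaplunovsky and Sonnenschein \cite{KS} showed that many-body forces are suppressed for general orientations, and computed the two-body term. To our knowledge, the three-body force for general positions and orientations has not been obtained in either approach.

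In this paper we obtain it in both. Two new terms appear. One comes from the gauge field and is proportional to the area of the triangle. The other is present even on a line. A neighbor changes the size of a baryon by a relative amount $1/\lambda (r\MK)^2$, and this changes the force on a third baryon at exactly the order $N_c/\lambda^2r^4$. It is the holographic counterpart of the three-nucleon force from an intermediate Roper resonance \cite{CPR}.

With the sizes held fixed, our formula reproduces both results of \cite{HI}. The response of the sizes changes them. The proton-proton-neutron repulsion on a line is reduced to $3/10$ of its value, and it remains positive for every triangle. The spin-averaged force cancels completely. We prove that this cancellation holds for any number of baryons: for every $k\ge3$ and all positions, the term of order $N_c/\lambda^{k-1}r^{2k-2}$ in the $k$-body force has zero spin average.

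Section 2 reviews the model and the two-body force. In section 3 we derive the three-body potential and evaluate it in nucleon states. Section 4 proves the cancellation for all $k$, and section 5 treats the soliton approach. We close with a summary and the limitations of the results.

\section{Review: the matrix model and two-body interactions.}

\subsection{The action and the static potential.}

The action of \cite{HIY} is
\begin{align}
S={}&\frac{\lambda N_c\MK}{54\pi}\int\! dt\,\tr\Big[(D_0X^M)^2-\tfrac23\MK^2(X^4)^2+D_0\bar wD_0w-\tfrac16\MK^2\bar ww\Big]\nonumber\\
&+N_c\int\! dt\,\tr A_0+S_D .
\end{align}
We use the approximations of \cite{HIY,HI}. There are two flavors, and $N_c\to\infty$ is taken first. The coupling $\lambda$ is large, so the auxiliary-field term $S_D$ imposes the ADHM constraint \cite{ADHM}. The distances obey $\rho_0\ll r\ll1/\MK$. We measure lengths and energies in units of
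\begin{equation}
\rho_0=\frac{2^{-1/4}3^{7/4}\sqrt\pi}{\sqrt\lambda\,\MK},\qquad E_0=\frac{N_c\MK}{2\sqrt6},
\end{equation}
where $\rho_0$ is the size of an isolated baryon. The expansion parameter is $\epsilon=\rho_0^2/r^2$, with the shape of the configuration fixed. In physical units, three-body potentials carry the factor
\begin{equation}
\cV=E_0\rho_0^4=\frac{2^{-5/2}3^{13/2}\pi^2N_c}{\lambda^2\MK^3}.
\end{equation}

For two flavors the ADHM data can be written with quaternions \cite{CWS,Dorey}. The field $w$ is a row of quaternions $q_i=\sqrt{y_i}\,a_i$, where $y_i$ is the squared size and the unit quaternion $a_i$ is the orientation. The field $X$ is a symmetric quaternionic matrix with real part $X^4$, diagonal entries $x_i$ and off-diagonal entries $b_{ij}$. Imaginary quaternions are identified with spatial vectors,\footnote{Relative to the convention $\sigma_M=(i\vec\tau,1)$ of \cite{HI}, this reverses all spatial positions. Our results are even under that operation.} and a dot denotes the Euclidean product.

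The constraint says that $q^\dagger q+X^\dagger X$ is real. Put $d_{ij}=x_i-x_j$ and $r_{ij}=|d_{ij}|$. We fix the remaining $O(k)$ symmetry by $d_{ij}\cdot b_{ij}=0$, as in \cite{CWS,HI}. The constraint then reads
\begin{equation}
b_{ij}=-\frac{d_{ij}}{r_{ij}^2}\,\im\Big(\bar q_iq_j+\sum_{l\neq i,j}\bar b_{il}b_{lj}\Big),
\label{adhm}
\end{equation}
and is solved by iteration at large $r$.

The imaginary antisymmetric part of $A_0$ decouples and has no source. We write the rest as $A_0=-(4E_0/N_c)A$, with $A$ real and symmetric. The static energy is the stationary value in $A$ of
\begin{gather}
\cE=\sum_i|q_i|^2+2\tr(X^4)^2+4\tr A-2\tr(A\,LA),\label{E}\\
LA=[X^M,[X^M,A]]+\{G,A\},\qquad G_{ij}=q_i\cdot q_j .\nonumber
\end{gather}
For $k=1$ this gives $y+1/y+2z^2$, where $z=\re x$.

The sizes $y_i$ and the heights $z_i=\re x_i$ are massive modes, with frequencies of order $\MK$. The positions and orientations have no one-body potential. The nuclear potential $V$ is therefore the energy at fixed positions and orientations, minimized over $y_i$ and $z_i$ near their one-body values. For a set $I$ of baryons, the many-body potentials $V_J$ are defined by $V(I)=\sum_{J\subset I}V_J$.

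\subsection{Two-body nuclear forces.}

Put $A=\frac12+B$, $G=1+g$ and $y_i=1+\eta_i$. Then
\begin{equation}
\cE=2k+2\tr(X^4)^2-4\tr(Bg)+2\tr[X^M,B]^2-4\tr(B^2G).
\label{EB}
\end{equation}
Both $B$ and $\eta_i$ are $O(\epsilon)$. The force on $z_i$ is at most $O(r^{-3})$ and affects the energy only at $O(\epsilon^3)$. We can thus set $z_i=0$ through order $\epsilon^2$.

Define $\bar a_ia_j=u_{ij}+t_{ij}$, with $u_{ij}$ real and $t_{ij}$ a vector. Let $n_{ij}=d_{ij}/r_{ij}$ and $p_{ij}=n_{ij}\cdot t_{ij}$. The terms of order $\epsilon$ in (\ref{EB}) are
\begin{equation}
\sum_{i<j}\Big[\frac{4y_iy_jp_{ij}^2}{r_{ij}^2}-8\sqrt{y_iy_j}\,u_{ij}B_{ij}-4r_{ij}^2B_{ij}^2\Big]
\;\longrightarrow\;\sum_{i<j}\frac{4y_iy_j(u_{ij}^2+p_{ij}^2)}{r_{ij}^2},
\label{first}
\end{equation}
where the arrow denotes the elimination of $B_{ij}$.

Let $R_i$ be the rotation $v\mapsto a_iv\bar a_i$, and let $O_{ij}=R_i^TR_j$. For any vectors $n,n'$ we have, dropping the pair label,
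\begin{equation}
n\cdot On'=(u^2-t^2)\,n\cdot n'+2(n\cdot t)(n'\cdot t)+2u\,t\cdot(n'\times n).
\label{O}
\end{equation}
Hence $V_{\rm 2\text{-}body}=2(1+n\cdot On)/r^2$ at leading order. Between nucleon states \cite{ANW},
\begin{equation}
(R_i)_{ab}\to-\tfrac13\tau_i^a\sigma_i^b ,
\label{anw}
\end{equation}
and higher harmonics of $a_i$ have zero matrix elements. This gives the central and tensor forces of \cite{HIY}.

\section{Three-body baryon interaction.}

We first find the potential as a function of the three orientations. We then convert it to an operator on nucleon states, and evaluate that operator in the states of interest.

\subsection{The potential for arbitrary positions and orientations.}

We label each side of the triangle by the opposite vertex:
\begin{equation}
d_3=d_{12},\quad r_3=r_{12},\quad n_3=n_{12},\quad u_3=u_{12},\quad t_3=t_{12},\quad p_3=p_{12},
\end{equation}
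and cyclically. The interior angle at vertex 3 obeys $\cos\theta_3=-n_1\cdot n_2$. The vector
\begin{equation}
\nu=d_1\times d_2=d_2\times d_3=d_3\times d_1
\end{equation}
is twice the oriented area. The symbol $\cyc$ denotes the sum over the three cyclic relabelings.

\proc{Procedure (1): solving the ADHM constraint}

At $y_i=1$, the first two iterations of (\ref{adhm}) give
\begin{equation}
b^{(1)}_{12}=-\frac{d_3t_3}{r_3^2},\qquad
b^{(2)}_{12}=-\frac{d_3\,\im(t_2d_2d_1t_1)}{r_1^2r_2^2r_3^2}.
\end{equation}
We have $d_2d_1=-d_1\cdot d_2-\nu$. For vectors, $\im(abc)=(a\cdot c)b-(a\cdot b)c-(b\cdot c)a$. It follows that
\begin{gather}
\re b^{(1)}_{12}=\frac{p_3}{r_3},\qquad d_{13}\cdot b^{(1)}_{12}=d_{23}\cdot b^{(1)}_{12}=\frac{\nu\cdot t_3}{r_3^2},\label{b1}\\
\re b^{(2)}_{12}=\frac{(d_1\cdot d_2)\,n_3\cdot(t_1\times t_2)+(\nu\cdot t_1)(n_3\cdot t_2)+(\nu\cdot t_2)(n_3\cdot t_1)}{r_1^2r_2^2r_3}.\label{b2}
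\end{gather}

\proc{Procedure (2): substitution into the energy}

Let $\mathsf u$ and $C$ be the matrices with zero diagonal and entries $u_{ij}$ and $u_{ij}/r_{ij}^2$. By (\ref{first}), $B={\rm diag}(\beta_i)-C+O(\epsilon^2)$. The $O(\epsilon^2)$ correction to $B$ does not contribute at this order, by stationarity. Define
\begin{equation}
D={\rm diag}(x_i),\qquad h_i=\sum_{j\ne i}\frac{u_{ij}^2}{r_{ij}^2},\qquad m_i=\sum_{j\ne i}\frac{p_{ij}^2}{r_{ij}^2}.
\end{equation}
The terms of order $\epsilon^2$ in (\ref{EB}) are
\begin{align}
\cE^{(2)}={}&\sum_i\big[-4\beta_i\eta_i-4\beta_i^2+8\beta_ih_i+4\eta_i(h_i+m_i)\big]-4\tr C^2-4\tr(C^2\mathsf u)\nonumber\\
&-4\sum_{i,j}[D,C]_{ij}\cdot[b^{(1)},C]_{ij}+8\sum_{i<j}\re b^{(1)}_{ij}\re b^{(2)}_{ij}.
\label{second}
\end{align}
The term $4\eta_i(h_i+m_i)$ comes from the size dependence of (\ref{first}). The cross term between $[D,C]$ and $[b,{\rm diag}\,\beta]$ vanishes by the gauge condition. The term $\tr C^2$ is a sum over pairs. Using (\ref{b1}), we also have
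\begin{equation}
\tr(C^2\mathsf u)=2\cyc\frac{u_1u_2u_3}{r_1^2r_2^2},\qquad
\sum_{i,j}[D,C]_{ij}\cdot[b^{(1)},C]_{ij}=4\cyc\frac{u_1u_2\,\nu\cdot t_3}{r_1^2r_2^2r_3^2}.
\end{equation}

\proc{Procedure (3): integrating out $A_0$ and the sizes}

The square bracket in (\ref{second}) is stationary at
\begin{equation}
\beta_i=h_i+m_i,\qquad \eta_i=-2m_i ,
\label{relax}
\end{equation}
where its value is $4(h_i^2-m_i^2)$. Setting $\eta_i=0$, as in \cite{HI}, would give $4h_i^2$ instead.

The shift (\ref{relax}) is of order $N_c^0$, so it survives the large $N_c$ limit. In quantum language, $-4m_i^2$ is the second-order energy of the breathing mode. This mode has a gap of order $\MK$ and a transition matrix element of order $\sqrt{N_c}\,\epsilon\MK$.

Removing the pair terms from (\ref{second}), we obtain
\begin{equation}
V_{\rm 3\text{-}body}=\frac{8\cV}{r_1^2r_2^2r_3^2}\,W+O(\epsilon^3),\qquad W=\cyc(W_a+W_b+W_c+W_d),
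\label{V3}
\end{equation}
with
\begin{align}
W_a&=r_3^2\,(u_1^2u_2^2-u_1u_2u_3),\nonumber\\
W_b&=-2u_1u_2\,\nu\cdot t_3,\nonumber\\
W_c&=p_3\big[(d_1\cdot d_2)\,n_3\cdot(t_1\times t_2)+(\nu\cdot t_1)(n_3\cdot t_2)+(\nu\cdot t_2)(n_3\cdot t_1)\big],\nonumber\\
W_d&=-r_3^2\,p_1^2p_2^2 .
\label{W}
\end{align}
Odd powers of $1/r$ are absent, as shown in section 4. The terms $W_a$ and $W_b$ come from $A_0$, the term $W_c$ from the mass of $X^4$, and $W_d$ from the sizes. On an equally spaced line, $W_b$ vanishes and $W_a$ gives the $A_0$ potential of \cite{HI}. For a common orientation $W=0$, in agreement with \cite{HI,HIN}.

\subsection{The three-body Hamiltonian for nucleons.}

\proc{Procedure (4): projecting onto nucleon states}

By (\ref{anw}), only the harmonics $1$ and $R_i$ of each baryon matter. Isospin invariance allows a constant, terms linear in one $O_{ij}$, and terms linear in
\begin{equation}
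\mathcal D^{abc}=\det(R_1e_a,R_2e_b,R_3e_c)\;\to\;-\tfrac1{27}\,\tau_1\cdot(\tau_2\times\tau_3)\,\sigma_1^a\sigma_2^b\sigma_3^c ,
\label{Dop}
\end{equation}
where $e_a$ are the quaternion units.

\emph{The constant and the $O_{12}$ term} are found by averaging over $a_3$. Write $u,t,p$ for $u_3,t_3,p_3$. At fixed $a_1$ and $a_2$, each of $u_1,t_1,u_2,t_2$ is linear in the unit four-vector $a_3$. The second and fourth moments on $S^3$ give
\begin{gather}
\overline{u_1u_2}=\frac u4,\qquad \overline{u_1t_2}=\overline{u_2t_1}=-\frac t4,\qquad
\overline{t_1^at_2^b}=-\frac{u\delta^{ab}+\varepsilon^{abc}t^c}4,\nonumber\\
\overline{u_1^2u_2^2}=\frac{1+2u^2}{24},\qquad \overline{p_1^2p_2^2}=\frac{1+2\zeta^2}{24},\qquad
\zeta=(n_1\cdot n_2)u+(n_1\times n_2)\cdot t .
\end{gather}
The average of $W_c$ is $-\frac12(d_1\cdot d_2)p^2$. The averages of its two cyclic images are
\begin{align*}
&-\tfrac14\big[u\,\nu\cdot t+(d_2\cdot d_3)t^2+(r_3^2-r_1^2)(n_1\cdot t)^2-(d_1\cdot t)(d_2\cdot t)\big],\\
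&-\tfrac14\big[u\,\nu\cdot t+(d_1\cdot d_3)t^2+(r_3^2-r_2^2)(n_2\cdot t)^2-(d_1\cdot t)(d_2\cdot t)\big].
\end{align*}
Using $d_1+d_2+d_3=0$, the four cyclic sums become
\begin{align}
\cyc\overline{W_a}&=\tfrac1{24}r_3^2(1-4u^2),\qquad\qquad \cyc\overline{W_b}=\tfrac12u\,\nu\cdot t,\nonumber\\
\cyc\overline{W_c}&=-\tfrac12(d_1\cdot d_2)p^2-\tfrac12u\,\nu\cdot t+\tfrac14r_3^2\big[t^2+p^2-(n_1\cdot t)^2-(n_2\cdot t)^2\big],\nonumber\\
\cyc\overline{W_d}&=-\tfrac1{24}r_3^2(1+2\zeta^2)-\tfrac14(r_1^2+r_2^2)p^2 .
\label{avg}
\end{align}
The terms in $p^2$ and in $\nu\cdot t$ cancel in the total. We expand $\zeta^2$ with the Gram determinant of $n_1,n_2,t$, and compare with (\ref{O}):
\begin{align}
\overline W&=-\frac{r_3^2}{12}\big[2u^2+\zeta^2-3t^2+3(n_1\cdot t)^2+3(n_2\cdot t)^2\big]\nonumber\\
&=-\frac{r_3^2}{12}\big[n_1\cdot O_{12}n_1+n_2\cdot O_{12}n_2+(n_1\cdot n_2)\,n_2\cdot O_{12}n_1\big].
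\label{pair}
\end{align}
There is no constant term.

\emph{The $\mathcal D$ term} is found as follows. We abbreviate $\mathcal D^{abc}$ by $\sigma_1^a\sigma_2^b\sigma_3^c$, treating the $\sigma_i$ as ordinary vectors. We write $\simeq$ for equality of $\mathcal D$ terms, and $[a,b,c]=a\cdot(b\times c)$.

Formula (\ref{O}) gives $u^2=\frac14(1+\tr O)$ and $p^2=\frac14(1+\tr HO)$, with $H=2nn^T-1$. The spin-one part of $R_{ab}R_{cd}$ is $\frac12\varepsilon_{ace}\varepsilon_{bdf}R_{ef}$. Therefore
\begin{equation}
u_1^2u_2^2\simeq\tfrac1{32}[\sigma_1,\sigma_2,\sigma_3],\qquad
p_1^2p_2^2\simeq\tfrac1{32}[H_2\sigma_1,H_1\sigma_2,\sigma_3].
\end{equation}
All other terms of $W$ are traces of a product of the three projectors
\[
v\mapsto a_i\re(\bar a_iv)=\tfrac14\Big(v-\sum_b(R_ie_b)\,v\,e_b\Big),
\]
with right multiplications inserted. The map $v\mapsto\alpha v\beta$ has trace $4\re\alpha\re\beta$. So, for any quaternions $\alpha,\beta,\gamma$,
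\begin{equation}
\re(\alpha\bar a_1a_2)\re(\beta\bar a_2a_3)\re(\gamma\bar a_3a_1)\simeq\tfrac1{16}\re(\gamma\sigma_3\beta\sigma_2\alpha\sigma_1).
\end{equation}
This yields
\begin{align}
u_1u_2u_3&\simeq\tfrac1{16}[\sigma_1,\sigma_2,\sigma_3],\qquad\qquad W_b\simeq\tfrac18\re(\sigma_3\sigma_2\nu\sigma_1),\nonumber\\
W_c&\simeq\tfrac18\re\Big\{\big[(d_1\cdot d_2)(n_3\cdot\sigma_3)+(\nu\cdot\sigma_3)n_3+(n_3\cdot\sigma_3)\nu\big]\sigma_2n_3\sigma_1\Big\}.
\end{align}
For vectors, $\re(abc)=-[a,b,c]$ and $\re(abcd)=(a\cdot b)(c\cdot d)-(a\cdot c)(b\cdot d)+(a\cdot d)(b\cdot c)$. In the cyclic sum, $W_b$ cancels the term $-\frac18(\nu\cdot\sigma_3)(\sigma_1\cdot\sigma_2)$ of $W_c$.

Combining this with (\ref{pair}) and (\ref{Dop}), the leading three-nucleon potential is
\begin{equation}
\widehat V_{\rm 3\text{-}body}=-\frac{\cV}{27}\cyc\left[\frac{2\,\tau_1\cdot\tau_2\;S_3}{r_1^2r_2^2}+\frac{\tau_1\cdot(\tau_2\times\tau_3)\;T_3}{r_1^2r_2^2r_3^2}\right],
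\label{op}
\end{equation}
where
\begin{align}
S_3={}&(\sigma_1\cdot n_1)(\sigma_2\cdot n_1)+(\sigma_1\cdot n_2)(\sigma_2\cdot n_2)+(n_1\cdot n_2)(\sigma_1\cdot n_2)(\sigma_2\cdot n_1),\\
T_3={}&-\tfrac14r_3^2\big([\sigma_1,\sigma_2,\sigma_3]+[H_2\sigma_1,H_1\sigma_2,\sigma_3]\big)-(d_1\cdot d_2)(n_3\cdot\sigma_3)[\sigma_1,\sigma_2,n_3]\nonumber\\
&+2(\nu\cdot\sigma_3)(n_3\cdot\sigma_1)(n_3\cdot\sigma_2)\nonumber\\
&+(n_3\cdot\sigma_3)\big[(\nu\cdot\sigma_1)(n_3\cdot\sigma_2)+(n_3\cdot\sigma_1)(\nu\cdot\sigma_2)\big].
\end{align}
These spin/isospin structures are of the type allowed at leading order in $1/N_c$ \cite{PS}.

\subsection{Evaluation with baryon states.}

\proc{(a): three nucleons with spins averaged}

Averaging over the spin of a proton or a neutron is the same as averaging its orientation uniformly over $S^3$ \cite{HI}. From (\ref{avg}), $W_a$ and $W_b$ average to zero. The cyclic sums of $W_c$ and $W_d$ average to $\pm(r_1^2+r_2^2+r_3^2)/16$. Hence
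\begin{equation}
\langle V_{\rm 3\text{-}body}\rangle_{\rm spin\text{-}averaged}
=\underbrace{\frac\cV2\cyc\frac1{r_1^2r_2^2}}_{\text{fixed sizes}}\;-\;\underbrace{\frac\cV2\cyc\frac1{r_1^2r_2^2}}_{\text{response of the sizes}}\;=\;0 .
\label{zero}
\end{equation}
For the configuration of \cite{HI}, the sides are $r,r/2,r/2$ and the cyclic sum is $24/r^4$. The first term is then $2^{-1/2}3^{15/2}\pi^2N_c/\lambda^2\MK^3r^4$, which is the three-neutron result of that paper. The second term removes it.

\proc{(b): proton-proton-neutron and proton-neutron-neutron}

Take the totally antisymmetric spin/isospin state, with total spin and isospin $1/2$. In this state
\begin{equation}
\langle\tau_1\cdot\tau_2\,\sigma_1^a\sigma_2^b\rangle=-\delta^{ab},\qquad
\langle\tau_1\cdot(\tau_2\times\tau_3)\,\sigma_1^a\sigma_2^b\sigma_3^c\rangle=-2\varepsilon^{abc}.
\end{equation}
The tensor structures follow from the antisymmetry and the total spin. The coefficients follow from $(\tau_1\cdot\tau_2)(\sigma_1\cdot\sigma_2)=-3$ and $[\tau_1,\tau_2,\tau_3][\sigma_1,\sigma_2,\sigma_3]=-12$.

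Replacing $\sigma_1^a\sigma_2^b$ by $\delta^{ab}$ turns $S_3$ into $2+\cos^2\theta_3$. Replacing $\sigma_1^a\sigma_2^b\sigma_3^c$ by $\varepsilon^{abc}$ turns $T_3$ into $-r_3^2(2-\cos^2\theta_3)-2d_1\cdot d_2$, whose cyclic sum is $-\cyc r_3^2\sin^2\theta_3$. We obtain
\begin{equation}
\langle V_{\rm 3\text{-}body}\rangle_{\rm ppn}=\langle V_{\rm 3\text{-}body}\rangle_{\rm pnn}=\frac{2\cV}{27}\cyc\frac{1+2\cos^2\theta_3}{r_1^2r_2^2}>0 .
\label{triton}
\end{equation}
The force is repulsive for every triangle. It equals $\cV/3r^4$ for an equilateral triangle of side $r$, and $16\cV/3r^4$ for the line of \cite{HI}.

The same rules give $\langle p_1^2p_2^2\rangle=(9-2\cos^2\theta_3)/108$. Omitting $W_d$ would therefore give $\frac{20}{27}\cV\cyc(r_1r_2)^{-2}$. On the line this is $160\cV/9r^4=2^{5/2}3^{9/2}5\pi^2N_c/\lambda^2\MK^3r^4$, the second result of \cite{HI}. The complete value is $3/10$ of it.

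\proc{(c): three neutrons with correlated spins}

For three neutrons, (\ref{op}) reduces to $-\frac2{27}\cV\cyc S_3/r_1^2r_2^2$. Suppose that all spins point along a unit vector $e$. Then
\[
\langle S_3\rangle=(e\cdot n_1)^2+(e\cdot n_2)^2+(n_1\cdot n_2)(e\cdot n_1)(e\cdot n_2)\ge0 ,
\]
so the force is attractive unless $e$ is perpendicular to all three sides. If neutrons 1 and 2 form a singlet, the potential is $\frac2{27}\cV(2+\cos^2\theta_3)/r_1^2r_2^2$, which is repulsive.

In neutron matter the Pauli principle favors singlets. Consider a free unpolarized Fermi sea, and let $\ell_i=3j_1(k_Fr_i)/k_Fr_i$. Let $P$ denote the spin permutations. The spin density matrix of three neutrons at given positions is proportional to
\[
1-\cyc\ell_3^2P_{12}+\ell_1\ell_2\ell_3(P_{123}+P_{132}).
\]
For spin $1/2$ we have $P_{123}+P_{132}=\cyc P_{12}-1$. At $k_Fr_i\ll1$ the density matrix is therefore proportional to $\cyc r_1r_2\cos\theta_3\,(1-P_{12})$. This is a combination of the three singlet projectors, with weights summing to $(r_1^2+r_2^2+r_3^2)/2$.

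Let $\mathcal R$ be the circumradius. We use $r_i=2\mathcal R\sin\theta_i$ and the triangle identity
\[
\cyc\sin\theta_3\cos\theta_3\,(2+\cos^2\theta_3)=\sin\theta_1\sin\theta_2\sin\theta_3\,(5-4\cos\theta_1\cos\theta_2\cos\theta_3).
\]
At leading order in $k_Fr$, the result is
\begin{equation}
\langle V_{\rm 3\text{-}body}\rangle_{\rm Fermi\ sea}=\frac{\cV}{27}\,\frac{5-4\cos\theta_1\cos\theta_2\cos\theta_3}{\mathcal R^2\,(r_1^2+r_2^2+r_3^2)} .
\label{fermi}
\end{equation}
This is positive for every nondegenerate triangle, and zero on a line.

\section{$k$-body interactions with spins averaged.}

We now show that (\ref{zero}) is the first case of a general rule. For any $k$ distinct positions,
\begin{equation}
V_{k\text{-body}}=O(\epsilon^{k-1}),\qquad\text{and}\qquad
\langle V_{k\text{-body}}\rangle_{\rm spin\text{-}averaged}=O(\epsilon^{k})\quad(k\ge3).
\label{allk}
\end{equation}
The first estimate is the hierarchy expected from \cite{HIN,KS}. The second is new. We prove it by treating one baryon as a small instanton in the background of the others.

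We need some standard ADHM algebra \cite{Dorey}. For a point $x$, put $Z=X-x$, and define
\begin{equation}
\Delta=\begin{pmatrix}q\\Z\end{pmatrix},\qquad f^{-1}=\Delta^\dagger\Delta=G+Z_MZ_M,\qquad
v=\begin{pmatrix}v_0\\ \hat v\end{pmatrix},\quad \Delta^\dagger v=0,\quad v^\dagger v=1 .
\end{equation}
The matrix $f$ is real. The completeness relation $\Delta f\Delta^\dagger+vv^\dagger=1$ implies
\begin{equation}
ZfZ^\dagger=1-\hat v\hat v^\dagger,\qquad Lf=2-2Z_MfZ_M=2\re(\hat v\hat v^\dagger).
\label{Lf}
\end{equation}

\subsection{Isolating the leading $k$-body term.}

Give each baryon a weight $s_i$. In (\ref{E}), replace $\tr A$ by $\sum_is_iA_{ii}$, and set
\begin{equation}
q_i=\sqrt{s_iy_i}\,a_i,\qquad A_{ij}=\sqrt{s_is_j}\,\hat A_{ij}\quad(i\ne j).
\end{equation}
The physical problem is $s_i=1$. By (\ref{adhm}), $b_{ij}$ is $\sqrt{s_is_j}$ times a power series in the weights. Hence $\cE$ is analytic in the weights, and baryon $j$ decouples at $s_j=0$.

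The stationarity equations for $y_i$ and $A_{ii}$ are divisible by $s_i$, and that for $\hat A_{ij}$ by $s_is_j$. After this division, the equations at $s=0$ are
\[
4A_{ii}^2=1,\qquad 2y_iA_{ii}=1,\qquad z_i=0,\qquad r_{ij}^2\hat A_{ij}=-\sqrt{y_iy_j}\,u_{ij}(A_{ii}+A_{jj}).
\]
The solution with $y_i=1$ is nondegenerate. By the implicit function theorem, the stationary value $V(s)$ is analytic near $s=0$.

Both $s_i$ and $\cE$ scale as a squared length. A monomial of degree $n+1$ in $V(s)$ therefore has a coefficient proportional to $r^{-2n}$, and the series converges at $s_i=1$ for large $r$. The $k$-body potential is the sum of the monomials that contain every $s_i$. This proves the first estimate in (\ref{allk}).

The term of order $\epsilon^{k-1}$ is the coefficient of $s_1s_2\cdots s_k$. To find it we may discard all multiples of any $s_j^2$, and we write $\equiv$ for equality up to such terms. Adding a multiple of $s_j^2$ to $\cE$ changes its stationary value only by a multiple of $s_j^2$.

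An $O(k)$ rotation with angles of order $\sqrt{s_is_j}$ changes $A_{ii}$ by $O(s_i)$. The weighted term $\sum_is_iA_{ii}$ is the only part of $\cE$ that is not gauge invariant. So $\cE$ is invariant under these rotations in the sense of $\equiv$.

\subsection{Adding one baryon.}

Write
\begin{equation}
q=(q',q_k),\qquad X=\begin{pmatrix}X'&b\\b^T&x_k\end{pmatrix},\qquad A=\begin{pmatrix}A'&c\\c^T&\alpha\end{pmatrix}.
\end{equation}
Let $\mathcal P$ be the part of $\cE$ of order $s_k$, with the primed variables at their own stationary point. By stationarity, the $O(s_k)$ part of $V$ is the stationary value of $\mathcal P$ in $y_k$, $\alpha$ and $c$. In this subsection $\Delta,Z,f,v$ refer to the primed data at $x=x_k$, with $v_0>0$.

At order $\sqrt{s_k}$, the constraint says that $\Delta^\dagger\binom{q_k}{b}$ is real. Hence
\begin{equation}
\begin{pmatrix}q_k\\b\end{pmatrix}=vQ+\Delta\vartheta ,
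\end{equation}
with $Q$ a quaternion and $\vartheta$ a real vector. In the gauge (\ref{adhm}), $Q=Nq_k$, where $N=1+O(s)$ is a real $4\times4$ matrix, and $\vartheta_j=O(\sqrt{s_js_k})$. The piece $\Delta\vartheta$ is an infinitesimal $O(k)$ rotation, which we undo. The last column of the data is then $vQ$.

The primed block is shifted by $(\delta q',\delta X')$, which is quadratic in $Q$. Let $\delta\cE'$ be the resulting first-order change of the primed energy. A shift of $A'$ has no effect, by stationarity. Thus
\begin{equation}
\mathcal P\equiv4s_k\alpha+|v_0Q|^2+4|\re b|^2-2\mathcal J+\delta\cE',\qquad b=\hat vQ,
\end{equation}
where $\mathcal J$ is the remaining $O(s_k)$ part of $\tr(ALA)$.

To compute $\mathcal J$, note that the off-diagonal block of $[X_M,A]$ is $Z_Mc+(\alpha-A')b_M$. Its upper block is $[X'_M,A']+b_Mc^T-cb_M^T$. Also, $qA=(q'A'+v_0Qc^T,\ q'c+\alpha v_0Q)$. We square these and use that $vQ$ is orthogonal to $\Delta c$ and to $\Delta A'c$. The result is
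\begin{equation}
\mathcal J=2c^Tf^{-1}c-8c^TZ_MA'b_M+|Q|^2\big(2\alpha^2-4\alpha\psi+2|\chi|^2\big),
\end{equation}
with $\chi=A'\hat v$ and $\psi=\hat v^\dagger A'\hat v$. The number $\psi$ is real. Eliminating $c$ replaces the first two terms by $-8j^Tfj$, where $j=\re(Z^\dagger\chi Q)$. We then have
\begin{equation}
\mathcal P\equiv4s_k\alpha+Q^T\mathcal M(\alpha)Q ,
\label{P}
\end{equation}
with $\mathcal M$ a symmetric $4\times4$ matrix, quadratic in $\alpha$.

We find $\tr\mathcal M$ by averaging over the direction of $Q$, which we denote by a bar. By (\ref{Lf}),
\[
\overline{j^Tfj}=\tfrac14|Q|^2\chi^\dagger ZfZ^\dagger\chi=\tfrac14|Q|^2(|\chi|^2-\psi^2),
\]
so $\overline{\mathcal J}=2|Q|^2(\alpha-\psi)^2$. The two mass terms combine into the norm of the null vector:
\begin{equation}
|v_0Q|^2+4\overline{|\re b|^2}=(v_0^2+|\hat v|^2)|Q|^2=|Q|^2 .
\label{norm}
\end{equation}
Therefore
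\begin{equation}
\tfrac14\tr\mathcal M=1-4(\alpha-\psi)^2+\overline{\delta\cE'}/|Q|^2 .
\label{trM}
\end{equation}

The primed field equation is $LA'={\rm diag}(s_j)$. Together with (\ref{Lf}) and $f_{jj}=r_{jk}^{-2}+O(s_j)$, it gives
\begin{equation}
\psi=\tfrac12\tr(A'Lf)=\tfrac12\sum_{j<k}s_jf_{jj}\equiv\tfrac12\sum_{j<k}\frac{s_j}{r_{jk}^2}.
\label{psi}
\end{equation}

\subsection{Averaging over the other baryons.}

Let $\EE$ be the uniform average over $a_1,\dots,a_{k-1}$. The matrices $N$ and $\mathcal M$ do not depend on $a_j$ at $s_j=0$. In two such series $F_1$ and $F_2$, monomials with no common weight involve independent orientations. Hence
\begin{equation}
\EE(F_1F_2)\equiv(\EE F_1)(\EE F_2).
\label{factor}
\end{equation}

We first show that $\EE\,\overline{\delta\cE'}\equiv0$. The shift $(\delta q',\delta X')$ obeys the linearized ADHM constraint with the source $\im(\bar b_jb_l)=\im(\bar Q\,\bar{\hat v}_j\hat v_l\,Q)$. This source vanishes on averaging over the direction of $Q$. The averaged shift is thus tangent to the space of ADHM data. It is the sum of an infinitesimal rotation and a change of the parameters $y_j,a_j,x_j$ in (\ref{adhm}).

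The construction is covariant under the sign change of $q_j$ and of the $j$-th row and column, and baryon $j$ decouples at $s_j=0$. So the rotation angles are $O(\sqrt{s_js_l})$, $\delta q_j=O(\sqrt{s_j})$ and $\delta x_j=O(s_j)$. The rotation drops out by section 4.1. The change of $y_j$ drops out by stationarity. The change of $x_j$ drops out because $\partial\cE'/\partial x_j=O(s_j)$. What remains is
\[
\overline{\delta\cE'}\equiv\sum_{j<k}\delta a_j\cdot\frac{\partial V'}{\partial a_j},
\]
where $V'$ is the potential of the primed baryons.

Consider a term of $\partial V'/\partial a_j$ with weight $s_j\prod_{l\in I}s_l$. It can multiply only terms of $\delta a_j$ that do not involve the baryons in $I$. We may therefore average the corresponding term of $V'$ over $a_l$, $l\in I$, first. By isospin invariance that average is independent of $a_j$, so its gradient is zero. This proves the claim.

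Next, isospin acts by left multiplication on all $q_i$ and on $Q$. Both $\EE N$ and $\EE\mathcal M$ commute with this action, so each is a right multiplication by a quaternion. Since $\EE\mathcal M$ is symmetric, it is a multiple of the identity. Also $(\EE N)^T(\EE N)=\mathcal N$ is a number, equal to $1+O(s)$. Equations (\ref{trM})--(\ref{factor}) now give
\begin{equation}
\EE\big(a_k^TN^T\mathcal M(\alpha)Na_k\big)\equiv\mathcal N\big[1-4(\alpha-\psi)^2\big].
\end{equation}

The stationary value of (\ref{P}) is a power series in the three coefficients of the polynomial $a_k^TN^T\mathcal M(\alpha)Na_k$, expanded about their values at $s=0$. By (\ref{factor}), we can apply $\EE$ to these coefficients first. We need only the stationary value of
\[
4\alpha+y_k\,\mathcal N\big[1-4(\alpha-\psi)^2\big].
\]
The $y_k$ equation sets $\alpha=\psi+\frac12$, and so
\begin{equation}
\EE\,\frac{\partial V}{\partial s_k}\Big|_{s_k=0}\equiv2+4\psi\equiv2+\sum_{j<k}\frac{2s_j}{r_{jk}^2}.
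\end{equation}
The right-hand side contains the one-body energy and the averaged two-body core. It contains no product of two or more weights. The averaged coefficient of $s_1\cdots s_k$ therefore vanishes for every $k\ge3$, which proves (\ref{allk}). For $k=3$ this is an independent derivation of (\ref{zero}).

\section{Three-body interaction in the soliton approach.}

The soliton potential of \cite{HSS,HIN} consists of the moment $\int(x^4)^2\tr F^2$ and the Coulomb energy of the instanton density. Osborn's formula \cite{Osborn} gives this density and its potential as
\begin{equation}
\varrho=-\frac1{16\pi^2}\Box^2\log\det f^{-1},\qquad \phi=\frac14\Box\log\det f^{-1}.
\end{equation}
Gauss's theorem then gives $\int(x^4)^2\varrho=\tr(X^4)^2+\frac12\sum_iy_i$; see \cite{HSS,KS}. In our units, both approaches have the energy $\Phi+F$, with
\begin{equation}
\Phi=\sum_iy_i+2\tr(X^4)^2,\qquad F_{\rm mat}=2\tr(L^{-1}\mathbf 1),\qquad F_{\rm sol}=\int d^4x\,\varrho\,\phi .
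\end{equation}
Define a dressed squared size by $\tilde y_i=1/f_{ii}(x_i)$. We will show that
\begin{equation}
F=\mu\sum_i\frac1{\tilde y_i}+\sum_{i<j}\frac2{r_{ij}^2}+\big(\text{pair terms of order }r^{-4}\big)+O(r^{-5}),
\label{F}
\end{equation}
with $\mu_{\rm mat}=1$ and $\mu_{\rm sol}=4/5$. All estimates are uniform for bounded $z_i$, $y_i$ and $1/y_i$.

\proc{The matrix model}

At $x=x_i$, choose the phase of $v$ so that $\hat v_i>0$. The equation $\Delta^\dagger v=0$ gives
\[
v_0=O(r^{-3}),\qquad \hat v_j=-\frac{d_{ji}\bar b_{ij}}{r_{ij}^2}+O(r^{-4})\quad(j\neq i).
\]
The leading term of $\hat v_j$ has zero real part, by the gauge condition. Its modulus is symmetric in $i$ and $j$.

Take the trial field $A=\frac12\sum_if(x_i)$. By (\ref{Lf}), the residual $Y=\mathbf 1-LA$ is $O(r^{-4})$ off the diagonal and $O(r^{-6})$ on it. The off-diagonal entries of $A$ are $O(r^{-2})$, and $L^{-1}$ is bounded. Hence
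\[
F_{\rm mat}=2\tr A+2\tr(YA)+2\tr(YL^{-1}Y)=\sum_i\tr f(x_i)+O(r^{-6}).
\]
Block inversion gives $f_{jj}(x_i)=r_{ij}^{-2}+(G_{ij}^2/y_i-y_j)\,r_{ij}^{-4}+O(r^{-6})$ for $j\ne i$. This establishes (\ref{F}) with $\mu=1$.

\proc{The solitons}

Surround each $x_i$ by a ball whose radius is a small fixed fraction of $r$. Outside the balls,
\[
\log\det f^{-1}=\sum_j\Big(\log|x-x_j|^2+\frac{y_j}{|x-x_j|^2}\Big)+O(r^{-4}).
\]
The error decays at infinity, and each derivative of it costs a factor $1/r$. The displayed terms are biharmonic. So $\varrho=O(r^{-8})$ and $\phi=O(r^{-2})$ there, and this region contributes $O(r^{-6})$.

Inside the $i$-th ball, $\det f^{-1}$ is $1/f_{ii}$ times the minor without row and column $i$. The minor obeys the expansion above, with $j\ne i$. It contributes $\sum_{j\ne i}|x-x_j|^{-2}+O(r^{-6})$ to $\phi$, and $O(r^{-8})$ to $\varrho$.

Put $\xi=x-x_i$. The off-diagonal entries in row $i$ of $f^{-1}$ are $G_{ij}-2b_{ij}\cdot\xi+O(r^{-2})$. Block inversion gives
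\[
1/f_{ii}=\tilde y_i+|\xi|^2+\Lambda\cdot\xi+\xi\cdot K\xi+O(r^{-5}|\xi|^3).
\]
Here $\Lambda=O(r^{-3})$, and $K$ is a sum of pair terms of order $r^{-4}$, up to $O(r^{-6})$. Thus
\[
-\log f_{ii}=\log(\tilde y_i+|\xi|^2)+\frac{\Lambda\cdot\xi+\xi\cdot K\xi}{\tilde y_i+|\xi|^2}+\text{remainder},
\]
where the $n$-th derivatives of the remainder are $O\big(r^{-5}(1+|\xi|)^{1-n}\big)$ for $n\le4$.

The first term is a single instanton. Its self-energy is
\[
\frac6{\tilde y_i}\int_0^\infty dw\,\frac{w(w+2)}{(1+w)^6}=\frac4{5\tilde y_i}.
\]
Its energy in the harmonic potential of the others is $\sum_{j\ne i}r_{ij}^{-2}+O(r^{-6})$, by the mean value property. The correction to the self-energy linear in $\Lambda$ is odd and integrates to zero. The correction linear in $K$ is a convergent integral and gives pair terms. The coupling of $\Lambda$ and $K$ to the potential of the others is $O(r^{-6}\log r)$. All other terms are $O(r^{-5})$. This establishes (\ref{F}) with $\mu=4/5$.

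\proc{Comparison}

The Coulomb term $2/r_{ij}^2$ in (\ref{F}) does not depend on the sizes. The pair terms of order $r^{-4}$ can be evaluated at the one-body minimum. So the leading three-body force comes entirely from minimizing $\Phi+\mu\sum_i1/\tilde y_i$.

Both $\Phi$ and $\tilde y_i$ are homogeneous of degree two in $(q,X)$. Rescaling these by $\mu^{1/4}$ shows that the $r^{-2n}$ term of the minimum is proportional to $\mu^{(n+1)/2}$. For $n=1$ this is the known factor $4/5$ between the spin-dependent two-body forces of \cite{HSS} and \cite{HIY}. For $n=2$ we obtain
\begin{equation}
V^{\rm soliton}_{\rm 3\text{-}body}=\Big(\frac45\Big)^{3/2}V^{\rm matrix}_{\rm 3\text{-}body}+O(r^{-5}),
\label{sol}
\end{equation}
for all positions and orientations. With this factor, (\ref{op}), (\ref{zero}), (\ref{triton}) and (\ref{fermi}) hold for the Sakai--Sugimoto solitons as well.

\section{Summary and discussions.}

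We have obtained the three-body force of order $N_c/\lambda^2r^4$ in closed form. It is given by (\ref{V3}) for classical orientations and by (\ref{op}) for nucleons. The soliton result follows from (\ref{sol}). In the Helium-3 and triton channel the force is repulsive for every triangle, with the sign indicated on the lattice for a line \cite{Doi}.

For neutrons the picture differs from that of \cite{HI}. There is no spin-independent three-body core at this order, and by (\ref{allk}) there is no leading spin-independent $k$-body core for any larger $k$. Fully polarized neutrons generically attract. A repulsion in unpolarized neutron matter does appear in (\ref{fermi}), but it comes from Pauli correlations and from triangles of nonzero area. There is no conflict with the universal repulsion found from the operator product expansion \cite{ABW}, which concerns asymptotically short distances, whereas we require $r\gg\rho_0$.

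The cancellation depends on the ratio of the two mass terms, through (\ref{norm}). If the $(X^4)^2$ term were multiplied by $\kappa$, then $W_c$ would scale as $\kappa$ and $W_d$ as $\kappa^2$. The right-hand side of (\ref{zero}) would become $\frac12\kappa(1-\kappa)\cV\cyc(r_1r_2)^{-2}$. In the matrix model, the value $\kappa=1$ was fixed by comparison with the solitons \cite{HIY}. For the solitons it follows from the second moment of the instanton density.

Several limitations should be kept in mind. The results are of leading order in $1/N_c$ and $1/\lambda$, and apply for $\rho_0\ll r\ll1/\MK$. Equation (\ref{op}) is the nucleon block of the potential, and does not include the iteration of two-body forces through higher-spin baryons. Equation (\ref{fermi}) uses an uncorrelated Fermi sea. As with any three-body potential, the spin-dependent part depends on the choice of variables, and we have used those of \cite{HI}. An isospin-covariant $O(\epsilon)$ redefinition of the orientations does not affect (\ref{zero}), because the averaged two-body torque vanishes. Finally, we have not computed the first nonvanishing order of the spin-averaged force, and the statement (\ref{allk}) for $k\ge4$ is proved only in the matrix model.

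\end{document}
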